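\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\nat}{\mathbb N}
\newcommand{\rat}{\mathbb Q}
\newcommand{\real}{\mathbb R}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\T}{\mathcal T}
\newcommand{\LimAvg}{\mathsf{LimAvg}}
\newcommand{\LimSup}{\mathsf{LimSup}}
\newcommand{\LimInf}{\mathsf{LimInf}}
\newcommand{\Sup}{\mathsf{Sup}}
\newcommand{\Disc}{\mathsf{Disc}}
\newcommand{\slack}{\mathrm{slack}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ok}{\checkmark}
\newcommand{\ko}{$\times$}

\title{A B\"uchi Theorem for Quantitative Languages:\\
Closure under Projection with Computable Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
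A limit-average automaton maps each infinite word to a long-run average of
transition weights. Nondeterministic limit-average automata are not closed under
minimum, sum or complement, and their inclusion problem is undecidable. Closing the
deterministic ones under maximum and these three operations gives a decidable
class, but that class does not admit nondeterminism.

We consider the least class of quantitative languages that contains the weighted
automata and is closed under maximum, minimum, sum, complement, scaling and
projection. This class is a real-valued version of monadic second-order logic over
infinite words, in which suprema and infima over sets of positions are nested freely
with long-run averages. We prove that the supremum of every language in the class can
be computed to any given precision. Hence so can the distance between two languages,
and inclusion is decidable up to an arbitrarily small additive error.

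The main step is an approximate pumping theorem for finite words, which holds for any
number of quantifier alternations. It follows from a quantitative refinement of
factorization forests in which the errors do not grow with the height of the forest.
\end{abstract}

\section{Introduction}

The $\omega$-regular languages are closed under union, intersection, complement and
projection, and their emptiness problem is decidable. This theorem of
B\"uchi~\cite{Buc62} allows one to assemble a specification from parts, to hide
internal signals, and then to compare the result with a system. In logical terms, the
monadic second-order theory of infinite words is decidable.

A \emph{quantitative language} assigns a real number to each word, for instance the
long-run energy consumption of a behavior. Chatterjee, Doyen and Henzinger defined such
languages by weighted automata~\cite{CDH10a}, and determined which classes of automata
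are closed under maximum, minimum, complement and sum~\cite{CDH10b}. The limit-average
case is the least well behaved. Deterministic automata are closed under none of the four
operations, and nondeterministic automata only under maximum. Inclusion of
nondeterministic automata is moreover undecidable~\cite{DDG10}. The \emph{mean-payoff
automaton expressions} of~\cite{CDE10} are obtained by closing the deterministic automata
under the four operations. They have decidable inclusion, but they cannot express all
nondeterministic automata, and so they are not closed under projection.

No class that effectively contains the deterministic limit-average automata and is
effectively closed under projection can have decidable inclusion. For real-valued
languages, however, there is another natural reading of B\"uchi's theorem. Closing all
quantifiers yields a real number in place of a truth value, and one may ask that this
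number be computable. We prove the theorem in this reading. An \emph{expression} is
built from weighted automata by the four operations, scaling and projection, nested in
any order.
\begin{quote}
\emph{Given an expression $E$ and a rational $\eps>0$, one can compute $\sup_w L_E(w)$ up
to an additive error of $\eps$} (Theorem~\ref{thm:main}).
\end{quote}
It follows that the distance between two expressions is a computable real, that inclusion
can be decided up to any tolerance, and that cut-point languages can be compared exactly
when the cut-points are isolated. Table~\ref{tab:classes} compares the classes.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|c|c|c|l|}
\hline
 & max & min & comp. & sum & proj. & inclusion\\
\hline
Det.\ $\LimAvg$ & \ko & \ko & \ko & \ko & \ko & decidable\\
\hline
Nondet.\ $\LimAvg$ & \ok & \ko & \ko & \ko & \ok & undecidable\\
\hline
Expressions of~\cite{CDE10} & \ok & \ok & \ok & \ok & \ko & decidable\\
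\hline
Expressions (this paper) & \ok & \ok & \ok & \ok & \ok & decidable up to any $\eps$\\
\hline
\end{tabular}
\caption{Closure properties and inclusion. The first three rows follow
from~\cite{CDH10a,CDH10b,CDE10,DDG10}.\label{tab:classes}}
\end{table}

The difficulty is already present for finite words. For large $m$ and $n$, the words
$(a^mb^mc^m)^n$ and $(a^mc^mb^m)^n$ have nearly the same frequencies of short factors, and
both look homogeneous at the scale of the whole word. An expression can still separate
them, because only the first can be cut into factors that are both balanced and sorted.
Expressions thus observe intermediate scales, and a word can have relevant structure at
unboundedly many scales. If we simplify the word one scale at a time, then the errors add
up.

Our proof eliminates one quantifier at a time. We cover all finite words by finitely many
\emph{templates}, which are regular expressions with prescribed proportions, such that the
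words of one template are almost indistinguishable. Templates are closed under projection.
The main task, which takes the place of complementation, is to build new templates whose
words agree on how well they fit the projected old ones. An energy-increment argument bounds
the height of the new templates. A separate argument shows that the error is independent of
this height.

\smallskip\noindent{\it Related work.}
The closest result is due to Colcombet and Daviaud~\cite{CD13}, who compare distance
automata over finite words up to a factor $1-\eps$. They use the factorization forests of
Simon~\cite{Sim90} to approximate the set of normalized products of min-plus matrices. In
our terms they treat one quantifier alternation, over words and then over runs. We also
start from factorization forests, but we treat arbitrary alternation, and infinite words.
The decision problems for the expressions of~\cite{CDE10} are
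PSPACE-complete~\cite{Vel12}. Droste and Meinecke~\cite{DM12} characterize automata with
average-like value functions by fragments of a weighted logic. Dreier, Ganian and
Hamm~\cite{DGH25} approximate the evaluation of quantitative second-order queries on a given
finite structure, whereas we optimize over all words.

Exact extensions of monadic second-order logic quickly become undecidable. This happens with
comparisons of cardinalities~\cite{KR03}, and with any non-$\omega$-regular predicate that has
a neutral letter~\cite{BKSZ20}. These results do not apply to expressions, whose operations are
all continuous.

Several of our tools are classical. The distances of Section~\ref{sec:dist} are a metric form
of the composition method~\cite{She75}. The energy increment goes back to
Szemer\'edi~\cite{Sze78}, and is used for words in~\cite{APP13}. The cutting procedure of
Lemma~\ref{lem:cut} is modeled on the Whitney and Vitali coverings of real analysis.

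\section{Quantitative Languages and Expressions}

A \emph{quantitative language} over a finite alphabet $\Sigma$ is a function
$L:\Sigma^\omega\to\real$. We write $\Sigma_k=\Sigma\times\{0,1\}^k$, and $w\otimes X$ for the
word $w$ with the bit sequence $X$ as an additional track.

\paragraph{Weighted automata.}
We use the model of~\cite{CDH10b}. A weighted automaton is a finite automaton with rational
weights on its transitions, in which every state has a transition on every letter. The value
of a word is the supremum of the values of its runs. A run with weights $v_0v_1\dots$ is
evaluated by one of the functions $\Sup$, $\LimSup$, $\LimInf$,
\[
\LimAvg(v)=\liminf_{n\to\infty}\frac1n\sum_{i<n}v_i,
\qquad\text{or}\qquad
\Disc_\lambda(v)=\sum_{i\ge0}\lambda^iv_i \quad(\lambda\in\rat,\ 0<\lambda<1).
\]

\paragraph{Expressions.}
The \emph{expressions} $E$ over $\Sigma$ and their languages $L_E$ are defined inductively.
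\begin{enumerate}[$\bullet$]
\item Every weighted automaton over $\Sigma$ is an expression.
\item If $E,E'$ are expressions and $c\in\rat$, then so are $\max(E,E')$, $\min(E,E')$,
$E+E'$, $1-E$ and $cE$. They are interpreted pointwise.
\item If $E$ is an expression over $\Sigma_1$, then its \emph{projection} $\sup_XE$ is an
expression over $\Sigma$. It maps $w$ to $\sup\{L_E(w\otimes X)\mid X\in\{0,1\}^\omega\}$.
\end{enumerate}
We abbreviate $1-\sup_X(1-E)$ by $\inf_XE$. Different value functions and discount factors may
occur in one expression. The indicator function of an $\omega$-regular language is given by a
$\LimSup$-automaton, and the $\limsup$ version of the average is obtained by changing signs.

\smallskip\noindent{\it Example 1.}
Let $K,K'$ be nonempty $\omega$-regular languages. Consider the least long-run fraction of
letters that must be changed to bring a word into $K'$. It is an infimum, over guessed words, of
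an average plus a penalty for lying outside $K'$. Its supremum over $K$ measures by how much the
system $K$ violates the specification $K'$.

\smallskip\noindent{\it Example 2.}
Let a limit-average automaton $C$ give the running cost of a plant under a demand $w$, a
maintenance plan $X$, a fault pattern $Y$ and a repair schedule $Z$. Let $R$ give the rate of
faults in $Y$. The expression $\inf_X\sup_Y\big(\inf_ZC-100\max(0,R-\tfrac1{10})\big)$ is the
cost of the best plan against an adversary who pays for fault rates above $10\%$, when repairs
are scheduled offline.

\section{Distances and Templates}

This section and the next concern finite words. To compare words of different lengths, we give
durations to their letters.

\subsection{Distances}\label{sec:dist}

A \emph{timed word} is a finite word in which every position has a \emph{duration} in
$\real^{\ge0}$. In an ordinary word all durations are $1$. We write $\abs u$ for the total
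duration of $u$, and $\lambda u$ for $u$ with all durations multiplied by $\lambda\ge0$. If
$\abs u>0$, then $\bar u$ is the multiple of $u$ of duration $1$. We write $u'\le u$ if $u'$
results from $u$ by decreasing some durations. An \emph{expansion} of a timed word is obtained by
adding one bit to each letter.

Let $\chi$ be a morphism from $\Sigma_k^*$ to a finite monoid. For timed words $u,v$ over
$\Sigma_k$, put $d(u,v)=\infty$ if $\chi(u)\ne\chi(v)$. Otherwise put
$d(u,v)=\sum_{a\in\Sigma_k}\big|\abs u_a-\abs v_a\big|$, where $\abs u_a$ is the total duration
of the letter $a$ in $u$. For $j=k-1,\dots,0$ and timed words $u,v$ over $\Sigma_j$, let
$d(u,v)$ be the Hausdorff distance between their sets of expansions. Thus $d(u,v)\le\eps$ means
that every expansion of either word is within $\eps$ of some expansion of the other. We call the
resulting function on timed words over $\Sigma$ a \emph{distance with $k$ rounds}.

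\begin{lem}\label{lem:dist}
Every distance $d$ has the following properties.
\begin{enumerate}[\rm(a)]
\item It is a pseudometric with values in $[0,\infty]$. We have
$d(uu',vv')\le d(u,v)+d(u',v')$, and $d(\lambda u,\lambda v)=\lambda d(u,v)$ for $\lambda>0$.
If $u'\le u$, then $d(u',u)\le\abs u-\abs{u'}$.
\item The relation $d(u,v)<\infty$ does not depend on the durations, and it is a computable
congruence of finite index. It implies $d(u,v)\le\abs u+\abs v$.
\item For every rational $\eps>0$, the timed words of duration $1$ can be partitioned into sets of
diameter at most $\eps$ whose number has a computable bound.
\end{enumerate}
\end{lem}

\begin{proof}
All claims are clear for $0$ rounds. Those in (a), and the inequality in (b), pass to the
Hausdorff distance, since the expansions of a concatenation are the concatenations of expansions.
For the congruence and for (c), classify a word by the set of classes that its expansions meet.
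\end{proof}

Part (c) does not say how long a word one needs in order to reach one of these sets. Bounding
this length, up to a small error, is the main problem.

\subsection{Templates}

A \emph{template} $t$ over $\Sigma$ defines a set $L(t)$ of nonempty timed words that is closed
under scaling. It has one of two forms.
\begin{enumerate}[$\bullet$]
\item A \emph{leaf} $[K]$, with $K\subseteq\Sigma^+$ regular, defines the words of $K$ with
arbitrary durations.
\item A \emph{node} $(K;\pi_1t_1,\dots,\pi_rt_r)$ consists of a regular set
$K\subseteq\{1,\dots,r\}^+$, templates $t_i$ called \emph{constituents}, and rational
\emph{proportions} $\pi_i\ge0$ with sum $1$. It defines the words $w=w_1\cdots w_n$ for which
there is $i_1\cdots i_n\in K$ such that $w_l\in L(t_{i_l})$ for all $l$, and
$\sum_{l:\,i_l=i}\abs{w_l}=\pi_i\abs w$ for all $i$.
\end{enumerate}
A node is a \emph{product} if $K=\{12\cdots r\}$, and a \emph{mixture} if $K=\{1,\dots,r\}^+$.
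Leaves have height $0$. The \emph{size} of a template is the length of its description, with
regular sets given by automata. The \emph{support} of $t$ is the regular set of words underlying
$L(t)$. The \emph{fit} of a timed word $w$ to $t$ is
\[
f_t(w)=\max\{\abs{w'}\mid w'\le w,\ w'\in L(t)\}.
\]
It lies in $[0,\abs w]$ on the support, and is $-\infty$ elsewhere.

With a node $t$ we associate a nondeterministic automaton $A_t$ for its support. Take an automaton
for $K$ and call its states \emph{hubs}. Replace each transition $(p,i,q)$ by a fresh automaton
that reads the support of $t_i$ from $p$ to $q$, with no hub in between. Runs of $A_t$ may begin
and end in any state. An \emph{excursion} of a run is the part between two consecutive visits to
hubs. It has an index $i$, and we identify it with the factor that it reads. The \emph{yield} of a
run $\rho$ is the vector $y(\rho)\in\real^r$ in which $y_i(\rho)$ is the sum of $f_{t_i}(S)$ over
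the excursions $S$ of index $i$. Since every factor can be scaled down separately,
\begin{equation}\label{eq:fit}
f_t(w)=\max_{\rho\text{ accepting on }w}\ \min_{i:\,\pi_i>0}\ y_i(\rho)/\pi_i .
\end{equation}
For $\xi\in[0,1]^r$ and states $p,q$ of $A_t$, we define the \emph{gain}
\[
g^{t,\xi}_{p,q}(w)=\max\{\xi\cdot y(\rho)\mid\rho\text{ is a run from $p$ to $q$ on }w\}
\ \in[0,\abs w]\cup\{-\infty\}.
\]
Fits and gains scale linearly with $w$. We adopt the convention that two values $-\infty$ differ
by $0$.

\begin{lem}\label{lem:lip}
For a finite set $\T$ of templates, one can compute a distance $d^*$ and an integer $\Lambda\ge1$
such that all fits and all gains of templates in $\T$ are $\Lambda$-Lipschitz with respect to
$d^*$.
\end{lem}

\begin{proof}
Let $F$ be a fit or a gain. Unfolding~\eqref{eq:fit} down to the leaves gives
$F(w)=\max_X\min_Y\ell(w,X,Y)$. Here $X$ describes the outer run and, recursively, an accepting run
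of the constituent on each excursion. For each accepting run in $X$, the labeling $Y$ selects an
index of positive proportion. The form $\ell$ adds up the durations of the positions that follow the
selected index at all levels. Each is multiplied by the corresponding factors $1/\pi_i$, and, for a
gain, by a coordinate of $\xi$.

The nesting depth is bounded. So $X$ and $Y$ can be written on a fixed number of tracks, such that
their legality is a regular property and the coefficient of a position depends only on its expanded
letter. Let $\chi$ recognize legality for all the finitely many choices of $t,p,q$, with the tracks of
$X$ added first. Let $\Lambda$ bound the coefficients. Neither depends on $\xi$. Suppose that
$d^*(u,v)=\delta<\infty$. An optimal $X$ on $u$ is matched by a legal $X'$ on $v$, and every legal $Y'$
for $X'$ is matched by a legal $Y$ for $X$ whose value of $\ell$ differs by at most $\Lambda\delta$.
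Hence $F(v)\ge F(u)-\Lambda\delta$.
\end{proof}

\begin{lem}\label{lem:lengths}
For a template $t$ and a rational $c$, the set of lengths of the ordinary words $w$ with
$f_t(w)\ge c\abs w$ is effectively ultimately periodic.
\end{lem}

\begin{proof}
By~\eqref{eq:fit}, the fits of ordinary words to $t$ and its subtemplates are multiples of $1/D$ for a
computable $D$. We show by induction that
$V_t=\{(\abs w,x)\in\nat^2\mid w\in\Sigma^+,\ x\le Df_t(w)\}$ is effectively semilinear. For leaves
this is clear. For a node, embed $V_{t_i}$ in $\nat^{1+r}$ using coordinates $0$ and $i$, and
substitute it for the letter $i$ in $K$. The result is a rational subset of $\nat^{1+r}$, hence
effectively semilinear~\cite{ES69}. The set $V_t$ consists of the pairs $(n,x)$ such that this subset
contains some $(n,x_1,\dots,x_r)$ with $x_i\ge\pi_ix$ for all $i$. Semilinear sets are effectively
closed under Presburger definitions~\cite{GS66}. This completes the induction, and it also gives the
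claim about lengths.
\end{proof}

\section{Decomposition of Finite Words}

In this section we prove the following theorem.

\begin{thm}\label{thm:decomp}
Given a finite set $\T$ of templates, a distance $d$ and a rational $\eps>0$, one can compute a number
$B$ with the following property. For every timed word $w$ of duration $1$, there are a template $t^*$
of size at most $B$ with $f_{t^*}(w)\ge1-\eps$, and a set $\mathcal S$ of timed words of duration $1$,
such that
\begin{enumerate}[\rm(i)]
\item $\abs{f_t(u)-f_t(v)}\le\eps$ for all $t\in\T$ and $u,v\in\mathcal S$;
\item every word of duration $1$ in $L(t^*)$ is at $d$-distance at most $\eps$ from a word of
$\mathcal S$.
\end{enumerate}
\end{thm}

We close $\T$ under subtemplates and take $d^*,\Lambda$ from Lemma~\ref{lem:lip}. Let $Q$ bound the
number of states of the automata $A_t$. Fix $0<\alpha\le\frac12$ such that $1/\alpha$ is an integer.
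Throughout the section, \emph{the constants in $O(\cdot)$ are computable from $\T$ and do not depend on
$\alpha$.}

\paragraph{Types.}
Write $u\equiv v$ if $d(u,v)$ and $d^*(u,v)$ are finite and $u,v$ are both empty or both nonempty.
Equivalent words belong to the same supports and connect the same pairs of states.
Lemmas~\ref{lem:dist} and~\ref{lem:lip} give the following rule.
\begin{enumerate}[(R)]
\item Replacing a factor $u$ by $v\equiv u$ changes every fit and every gain by at most
$\Lambda(\abs u+\abs v)$.
\end{enumerate}
The \emph{type} of $u$ is the set of pairs of $\equiv$-classes $([u_1],[u_2])$ with $u=u_1u_2$. The
types form a computable finite monoid, and the type determines the $\equiv$-class. If $u_1u_2$ and $v$
have the same type, then $v=v_1v_2$ with $v_1\equiv u_1$ and $v_2\equiv u_2$.

\paragraph{Rows.}
Let $e$ be an idempotent type of nonempty words. A \emph{row} is a timed word with a given
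factorization into one or more \emph{cells} of type $e$. A \emph{stretch} of a row is a row formed by
consecutive cells.

Two states of $A_t$ are \emph{linked} if a word of type $e$ has runs from each of them to the other.
This relation is symmetric and transitive, and we call its classes \emph{components}. A run over a row
\emph{changes} on a cell if its states before and after the cell are not linked. In that case the state
before the cell does not occur at any later cell boundary. So a run changes on at most $Q$ cells.

If $p,q,p',q'$ lie in one component and $u=c_1\cdots c_n$ is a row, then
\begin{equation}\label{eq:ends}
\big|g^{t,\xi}_{p,q}(u)-g^{t,\xi}_{p',q'}(u)\big|=O(\abs{c_1}+\abs{c_n}).
\end{equation}
Indeed, let $z$ have type $e$ and duration $0$. Then $g^{t,\xi}_{p,q}(u)\le g^{t,\xi}_{p',q'}(zuz)$,
and by (R) the two copies of $z$ can be absorbed into $c_1$ and $c_n$.

\subsection{Flat rows}

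A \emph{feature} is a function $h=\max(0,g^{t,\xi}_{q,q})$, where $t\in\T$ is a node, $q$ is a state of
$A_t$, and the coordinates of $\xi$ are multiples of $\alpha$. Its \emph{rank} is the height of $t$.
There are finitely many features. They are superadditive: $h(uv)\ge h(u)+h(v)$ when $u$ and $v$ have
the same type. A \emph{profile} $\varphi$ assigns a number $\varphi_h\in[0,1]$ to each feature.

Fix $e$ and $\varphi$. A row $u$ is \emph{$\delta$-flat at rank $j$} if $\alpha\abs u\le\delta$, every
cell has duration at most $\delta$, and all features $h$ of rank at most $j$ satisfy
\[
\sum_{c\text{ cell of }u}\big|h(c)-\varphi_h\abs c\big|\le\delta
\qquad\text{and}\qquad
h(u)\le\varphi_h\abs u+\delta .
\]
We omit the rank if this holds for all features. By superadditivity, every stretch of such a row is
$2\delta$-flat at rank $j$. The next lemma says that flat rows can be exchanged in any context.

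\begin{lem}\label{lem:flat}
Let $u$ and $v$ be $\delta$-flat at rank $j$ for the same $e$ and $\varphi$, with
$\big|\abs u-\abs v\big|\le\delta$. Then $\abs{f_t(xux')-f_t(xvx')}=O(\delta)$ for all $t\in\T$ of height
at most $j$ and all timed words $x,x'$.
\end{lem}

\begin{proof}
We use induction on the height of $t$. The case of a leaf is clear. Let $t$ be a node with $r$
constituents, and let $\rho$ be a run on $xux'$ that is optimal in~\eqref{eq:fit}. By symmetry, it
suffices to show that $f_t(xvx')\ge f_t(xux')-O(\delta)$.

Mark the cells of $u$ on which $\rho$ changes. In each maximal stretch of other cells, mark the first and
the last cell on which $\rho$ visits a hub (endpoints included), if there are any. This gives
$u=u_0c_1u_1\cdots c_mu_m$ with $m=O(1)$ marked cells $c_l$. Every nonempty $u_l$ is of one of two
kinds. Either $\rho$ visits no hub on $u_l$, or $u_l$ is a \emph{core}: $\rho$ visits hubs on $c_l$ and
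on $c_{l+1}$, and its states at the cell boundaries of $c_lu_lc_{l+1}$ lie in one component.

If all $u_l$ are empty, then $\abs u+\abs v=O(\delta)$ and (R) applies. Otherwise cut $v$ at cell
boundaries into possibly empty factors $v_0,\dots,v_m$ with $\abs{v_l}=\abs{u_l}+O(\delta)$, where $v_l$
is empty whenever $u_l$ is. For each nonempty $u_l$, add a cell of duration $0$ at both ends of $v_l$. By
(R), the padded $v_l$ is $O(\delta)$-flat at rank $j$, and replacing $v$ by $v_0c_1v_1\cdots c_mv_m$
changes the fit by $O(\delta)$. It remains to replace each $u_l$ by $v_l$ while losing $O(\delta)$ in
every coordinate of the yield.

We treat the cores first. Let $b$ be the yield of $\rho$ on $c_lu_lc_{l+1}$. It accounts for all
excursions that meet $u_l$. Let $q$ be a state of the component. For a cell $c$ of $v_l$, let $Y_c$ be
the set of yields of the runs from $q$ to $q$ on $c$. For every feature $h$ given by $t$, $q$ and some
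$\xi$, flatness and~\eqref{eq:ends} give
\[
\xi\cdot b\le\varphi_h\abs{u_l}+O(\delta)
\le\sum_c\max_{a\in Y_c}\xi\cdot a+O(\delta).
\]
The inequality between the outer terms extends to all $\xi\in[0,1]^r$, since rounding $\xi$ costs at most
$\alpha(\abs u+\abs v)\le2\delta$. By the minimax theorem, the convex hull of the Minkowski sum
$\sum_cY_c$ contains a point that is at least $b-O(\delta)$ in every coordinate. By the Shapley--Folkman
lemma~\cite{Sta69}, this point is a sum $\sum_ca_c$ in which each $a_c$ lies in the convex hull of $Y_c$,
and $a_c\in Y_c$ for all but at most $r$ cells. Choosing arbitrary runs from $q$ to $q$ on the exceptional
cells loses at most $r\delta$. On the two padding cells, we instead connect $q$ to the states of $\rho$ at
the ends of $u_l$. This is the required run on $v_l$.

Finally, if $\rho$ visits no hub on $u_l$, then $u_l$ lies inside one excursion, say of index $i$. We apply
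the induction hypothesis to $t_i$, with the rest of that excursion as the context.
\end{proof}

\subsection{Schemes}

We now define templates whose mixtures are locally flat. For this purpose we allow \emph{rigid leaves}. A
rigid leaf defines the multiples $\lambda z$, $\lambda\ge0$, of a single timed word $z$ of duration $1$.
The following notions are defined by mutual induction.
\begin{enumerate}[$\bullet$]
\item A \emph{scheme} is a rigid leaf, a stream, or a product of schemes.
\item A \emph{stream} is a product of mixtures, called its \emph{portions}, whose constituents are
$(e,\varphi)$-groups for one and the same pair $(e,\varphi)$.
\item An \emph{$(e,\varphi)$-group} is a product of tight schemes whose words have type $e$. Its words are
therefore rows, with one cell for each constituent. A group comes with a number $\mu\ge0$ and a
\emph{witness}. The witness is a word of the group, of duration $1$, in which every initial or final
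stretch $u$ is $(\alpha\abs u+\mu)$-flat.
\end{enumerate}
Words of a scheme are always taken with a parse, and we use the names stream, portion and group also for
the corresponding factors. The \emph{margin} of an occurrence $G$ of a group is $\mu(G)=\mu\abs G$. For a
word $w$ of a scheme, we put
\[
\slack(w)=\sum_{\text{streams in }w}\Big(\text{largest duration of a portion}
+\sum_{G\text{ group of the stream}}\mu(G)\Big),
\]
where streams at all depths are counted. The ratio $\slack(w)/\abs w$ depends only on the scheme. The scheme
is \emph{tight} if this ratio is at most $\alpha$. All words of a scheme have the same type, and a product of
tight schemes is tight.

Flatness is required only of the witnesses, and the groups of a portion may occur in any order and at any
scale. The point of the next lemma is that its constant does not depend on the height of the scheme.

\begin{lem}\label{lem:transfer}
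If $w$ and $w'$ are words of a tight scheme and $\abs w=\abs{w'}$, then
$\abs{f_t(w)-f_t(w')}=O(\alpha\abs w)$ for all $t\in\T$.
\end{lem}

\begin{proof}
A word of a stream is a row, whose cells are those of its groups. A stretch $u$ of it is \emph{anchored} if
it meets each group in an initial or final stretch, or not at all. We then put
\[
\delta(u)=\alpha\abs u+\sum_{G\text{ meets }u}\mu(G).
\]
We prove the following statement by induction on $j$.
\begin{enumerate}
\item[$(\ast_j)$] In every word of every stream, each anchored stretch $u$ is $O(\delta(u))$-flat at rank $j$.
\end{enumerate}
For the largest rank, this implies the lemma. Indeed, $w$ and $w'$ differ only in the portions of their
outermost streams, and corresponding portions $P$ have the same duration and the same $\delta(P)$. By
Lemma~\ref{lem:flat}, exchanging them one by one costs $\sum_PO(\delta(P))=O(\alpha\abs w+\slack(w))$.

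Statement $(\ast_0)$ concerns only the durations of cells, which are proportional to those in the witnesses.
For the same reason, and since $\alpha\le\frac12$, every cell $c$ of a group $G=G_1cG_2$ satisfies
\begin{equation}\label{eq:cell}
\abs c\le2\big(\alpha\min(\abs{G_1},\abs{G_2})+\mu(G)\big).
\end{equation}

Assume $(\ast_{j-1})$. Fix a node $t$ of height at most $j$ and a vector $\xi$, and write $g_{p,q}$ for
$g^{t,\xi}_{p,q}$. An excursion $S$ of index $i$ has \emph{value} $\val(S)=\xi_if_{t_i}(S)$, and the value of a
set of excursions is the sum. An excursion \emph{crosses} a stream if it lies in the stream but not in a single
group. It crosses at most one stream. Each cell and each group of a stream meets at most two of the excursions
that cross this stream.

\medskip\noindent\emph{Step 1: splitting an excursion.}
Let $S$ cross a stream, and suppose that the run changes on no cell of the stream that $S$ meets. Put
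$\delta_S=\alpha\abs S+\sum_{G\text{ meets }S}\mu(G)$. We modify the run inside $S$ so as to obtain new
excursions of total value at least $\val(S)-O(\delta_S)$. Each of them will lie in one group and meet several
of its cells, so it will cross no stream.

Let $c^-x$ and $x'c^+$ be the first and last cell that $S$ meets, where $S=xux'$. By~\eqref{eq:cell},
$\abs x+\abs{x'}=O(\delta_S)$. We may therefore assume $\abs u>0$. The stretch $u$ is anchored, and the group
boundaries cut it into anchored stretches $v$ with $\sum_v\delta(v)\le\delta_S$. If $v$ has fewer than five
cells, then $\abs v=O(\delta(v))$ and we leave the run on $v$ as it is.

Otherwise write $v=c_1c_2v^\circ c_3c_4$, where the $c_l$ are cells. All cells have the same type, so
$c_2=c_2^-\hat x$ and $c_3=\hat x'c_3^+$, with these four factors equivalent to $c^-,x,x',c^+$ respectively.
Then $\hat S=\hat xv^\circ\hat x'\equiv S$. Hence $c_2v^\circ c_3$ has a run with the same end states as the
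old run on $c^-Sc^+$, in which $\hat S$ is an excursion with the same index $i$ as $S$. These end states lie in
the same component as the old states at the ends of $v$, and we connect them on $c_1$ and $c_4$.

Let $\lambda_v=\abs{v^\circ}/\abs u$. By $(\ast_{j-1})$, the rows $\lambda_vu$ and $v^\circ$ are
$O(\lambda_v\delta_S+\delta(v))$-flat at rank $j-1$. They have the same duration, so Lemma~\ref{lem:flat}
and (R) give
\[
f_{t_i}(\hat S)\ge\lambda_vf_{t_i}(S)-O(\lambda_v\delta_S+\delta(v)).
\]
Now sum over $v$. We have $\abs u-O(\delta_S)\le\sum_v\abs{v^\circ}\le\abs u$ and
$f_{t_i}(S)\le\abs u+O(\delta_S)$. The total loss is therefore $O(\delta_S)$.

\medskip\noindent\emph{Step 2: sparse sets of excursions.}
Let $w$ be a word of a scheme. A set of excursions of a run on $w$ is \emph{sparse} if each stream is crossed by
at most $2Q$ of them. Take a run that attains $g_{p,q}(w)$. In each stream, at most $2Q$ crossing excursions meet
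a cell on which the run changes. Apply Step~1 to all the other crossing excursions, at all depths simultaneously.
They are disjoint, so the modifications do not interfere, and their durations add up to at most $\abs w$. We
obtain a run from $p$ to $q$ and a sparse set $F$ of its excursions with
\begin{equation}\label{eq:sparse}
\val(F)\ge g_{p,q}(w)-O(\alpha\abs w+\slack(w)).
\end{equation}

\medskip\noindent\emph{Step 3: transferring a sparse set.}
We claim that there are constants $C_1,C_2=O(1)$ with the following property. If $w,w'$ are words of one scheme
with the same duration, and $F$ is a sparse set in a run from $p$ to $q$ on $w$, then
\begin{equation}\label{eq:move}
g_{p,q}(w')\ge\val(F)-C_1\alpha\abs w-C_2\,\slack(w).
\end{equation}
We use induction on the nesting depth of streams. Without streams, $w=w'$. In general, call a member of $F$
\emph{big} if it does not lie in a group of an outermost stream. A portion of an outermost stream is
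\begin{enumerate}[$\bullet$]
\item \emph{covered} if it lies in a big excursion;
\item \emph{free} if it meets no big excursion and the states at its two ends are linked;
\item \emph{exceptional} otherwise.
\end{enumerate}
An outermost stream contains at most $2Q$ big excursions and meets at most two others. So it has $O(1)$
exceptional portions. Replace the corresponding portions of $w'$ by those of $w$. By (R), for each stream this
costs $O(1)$ times the largest duration of a portion. We now turn $w$ into this modified word, and adapt the run.

A covered portion $P$ is replaced inside its excursion. By $(\ast_{j-1})$ and Lemma~\ref{lem:flat}, the value of
the excursion drops by at most $C_1\delta(P)$. This fixes $C_1$.

Let $P$ be a free portion and $P'$ its counterpart. The states at the group boundaries of $P$ lie in one component,
and each member of $F$ that meets $P$ lies in a group. For each constituent of the mixture that has positive total
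duration, choose an occurrence $G$ in $P$ that maximizes the ratio $\nu=\val(F_G)/\abs G$, where $F_G$ is the
sparse set of members of $F$ in $G$. Let $G'$ be an occurrence of the same constituent in $P'$. We scale $G$ to the
duration of $G'$ and apply the induction hypothesis. Together with~\eqref{eq:ends} and~\eqref{eq:cell}, it shows
that between any two states of the component, the gain on $G'$ is at least
\[
\nu\abs{G'}-C_1\alpha\abs{G'}-C_2\,\slack(G')-O(\mu(G')).
\]
We concatenate such runs into a run on $P'$ with the same end states as on $P$, using arbitrary runs within the
component on groups of duration $0$. Each constituent has the same total duration in $P$ and in $P'$. Hence the
terms $\nu\abs{G'}$ add up to at least the value of $F$ in $P$.

No portion is both covered and free, so the terms $C_1\alpha\abs P$ add up to at most $C_1\alpha\abs w$. The inner
streams cost at most $C_2$ times their contribution to the slack. All remaining losses are bounded by the
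contribution of the outermost streams, times a constant that does not depend on $C_2$. We take this constant for
$C_2$, which proves~\eqref{eq:move}.

\medskip\noindent\emph{Step 4: flatness at rank $j$.}
By~\eqref{eq:sparse}, \eqref{eq:move} and symmetry, a feature of rank at most $j$ differs by $O(\alpha\abs w)$ on
any two words $w,w'$ of a tight scheme with the same duration. Apply this to an initial or final stretch $v$ of a
group, and to each of its cells, comparing them with the scaled witness. It follows that $v$ is
$O(\delta(v))$-flat at rank $j$.

An anchored stretch $u$ is a concatenation of such stretches $v$, and $\delta(u)=\sum_v\delta(v)$. So only the
upper bound on $h(u)$ remains to be shown. Let $h$ be given by $t,q,\xi$, and take an optimal run from $q$ to $q$
on $u$ (if there is none, then $h(u)=0$). This run changes on no cell. By Step~1, at a total cost of
$O(\delta(u))$ we need only count excursions that lie in a single $v$. Now~\eqref{eq:ends} gives
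\[
h(u)\le\sum_v\big(h(v)+O(\delta(v))\big)+O(\delta(u))\le\varphi_h\abs u+O(\delta(u)).
\]
This proves $(\ast_j)$.
\end{proof}

\subsection{Existence of schemes}

For a timed word $I$ of positive duration, let $\varphi(I)$ be the profile $h\mapsto h(I)/\abs I$. Suppose that $I$
is a concatenation of \emph{blocks} of positive duration and of the same idempotent type $e$. A concatenation $J$ of
consecutive blocks is \emph{bad} if it is a single block, or if $\abs{\varphi_h(J)-\varphi_h(I)}>\alpha/2$ for some
feature $h$. The next lemma cuts $I$ just above the scale of its bad factors. This scale may vary along $I$.

\begin{lem}\label{lem:cut}
Let $N\ge2$ be an integer. The word $I$ can be cut at block boundaries into pieces, and some of the pieces can be
collected into groups of $N$ consecutive pieces, the groups into portions, and the portions into streams, such that:
\begin{enumerate}[\rm(a)]
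\item there are bad factors of total duration at least $\alpha\abs I/40$, each inside a piece, and at most one in
each piece;
\item no stretch of a group is bad, and each group $G$ has a number $\mu(G)$ such that in every initial or final
stretch $u$ of $G$, all pieces have duration at most $\alpha\abs u+\mu(G)$;
\item the numbers $\mu(G)$, together with the largest duration of a portion of each stream, add up to at most
$15\abs I/N$;
\item there are at most $3N^N$ portions, and at most $3N^N$ pieces outside the streams.
\end{enumerate}
\end{lem}

\begin{proof}
Let $m=\abs I$, and identify factors with subintervals of $[0,m]$. For a bad factor $J$ with left end $a_J$, define
\[
T_J(x)=\abs J-\tfrac{\alpha}{10}\abs{x-a_J},\qquad\text{and let}\qquad s(x)=\max_{J\text{ bad}}T_J(x).
\]
The function $s$ is $\frac\alpha{10}$-Lipschitz. We have $s(a_J)\ge\abs J$, and $s\ge\abs J/2$ on $J$. In
particular $s>0$ on $[0,m]$, because blocks are bad.

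Call $J$ a \emph{peak} if $s(a_J)=\abs J$. By the Lipschitz property, the maximum defining $s(x)$ is always attained
at a peak. So the intervals $U_J=\{x\in\real\mid T_J(x)>0\}$ of the peaks cover $[0,m]$. A minimal subcover is the
union of two families of pairwise disjoint intervals, and one of them has total length at least $m/2$. We
\emph{select} the peaks of that family. Since $U_J$ contains $J$ and has length $20\abs J/\alpha$, the selected peaks
are disjoint and have total duration at least $\alpha m/40$.

We cut from left to right, using only block boundaries that are not interior to a selected peak. A piece that starts
at $x$ ends at the first such boundary at or after $x+2s(x)$. If $x+2s(x)>m$, it ends at $m$ and is called
\emph{incomplete}. The excess over $2s(x)$ lies within one block or one selected peak. Hence the piece $c$ satisfies
$\abs c\le2s(x)+2s(x+2s(x))\le5s(x)$. It follows that $s\ge s(x)/2$ on $c$, and therefore
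\begin{equation}\label{eq:piece}
\abs c\le10\,s(z)+\alpha\cdot\mathrm{dist}(z,c)\qquad\text{for all }z\in[0,m].
\end{equation}
The piece containing a selected peak $J$ has duration at most $10\abs J$, so it lies in $U_J$. This proves (a). A
sequence of complete pieces that starts at $x$ has duration greater than $s(x)$, so it is not bad.

Let $x_1<\dots<x_n$ be the left ends of the complete pieces. Then $\sum_is(x_i)\le m/2$. Choose a residue class
modulo $N$ over which this sum is at most $m/(2N)$. For each $i$ in the class with $i+N\le n$, form the group
$G=[x_i,x_{i+N}]$ and put $\mu(G)=10(s(x_i)+s(x_{i+N}))$. Then (b) follows from~\eqref{eq:piece}, and
$\sum_G\mu(G)\le10m/N$. At most $2N$ pieces lie outside the groups.

For some $\tau\in\{m,m/N,\dots,m/N^{N-1}\}$, the groups with duration in $(\tau/N,\tau]$ have total duration at most
$m/N$. Call these groups \emph{medium}. Dissolve the groups of duration greater than $\tau$ into their pieces. The
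remaining groups form at most $2m/\tau$ maximal sequences, and these are the streams. Cut each stream into portions
from left to right, closing a portion as soon as its duration reaches $\tau/N$. The duration of a portion is then at
most $2\tau/N$ plus that of one medium group in it. So the largest portions of the streams add up to at most
$4m/N+m/N$, which proves (c). There are at most $Nm/\tau+2m/\tau$ portions and at most $2N+Nm/\tau$ pieces outside
the streams. This proves (d).
\end{proof}

The bound in (a) does not depend on $N$. We can therefore choose the height of the scheme first, and then choose $N$
so as to make the slack small.

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
We may assume that all durations in $w$ are positive. The general case follows by a limit, because there are finitely
many templates of size at most $B$ and their fits are continuous in the durations.

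\medskip\noindent\emph{The decomposition.}
By Simon's theorem~\cite{Sim90}, $w$ has a factorization tree whose leaves are its letters, in which each inner node
either has two children, or has more children that all have the same idempotent type. The height of the tree is at most
a number $\ell_0$ computable from the monoid of types.

We decompose $w$ in rounds. Let $I$ be a current factor that is not a letter, initially $w$. It will always consist of at
least two consecutive children of a node of the tree. If this node has two children, we split $I$ into them. Otherwise we
apply Lemma~\ref{lem:cut} with the children as blocks, and split each piece into at most three factors: its bad factor
from (a), and what remains on either side. The streams created here get the profile $\varphi(I)$, and their pieces are
their cells.

Let $D$ be the number of features, and let $\ell(I)$ be the height of the lowest node of the tree that contains $I$.
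Define
\[
\Psi(I)=(D+1)\,\ell(I)-\sum_h(1-\varphi_h(I))^2\ \in[-D,(D+1)\ell_0].
\]
Write $\mathbb E$ for the average over the factors $I'$ obtained from $I$, weighted by duration. In the binary case
$\mathbb E\,\Psi(I')\le\Psi(I)-1$. In the other case, superadditivity gives
$\mathbb E\,\varphi_h(I')\le\varphi_h(I)\le1$, and so
\[
\mathbb E\,(1-\varphi_h(I'))^2\ge(1-\varphi_h(I))^2+\mathbb E\,(\varphi_h(I')-\varphi_h(I))^2 .
\]
The value of $\ell$ never increases, and it decreases on single blocks. Thus (a) gives
$\mathbb E\,\Psi(I')\le\Psi(I)-\alpha^3/160$. We stop after
\[
H=160(D+1)(\ell_0+1)/\alpha^4
\]
rounds, and call the remaining factors that are not letters \emph{unfinished}. Their total duration is at most $\alpha$.
Otherwise the average of $\Psi$ over $w$ would drop by more than $\alpha^4/160$ in every round, which its range does not
allow. This holds for every $N$, and we use $N=2(\Lambda+17)H/\alpha$.

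\medskip\noindent\emph{The leaves.}
By Lemma~\ref{lem:dist}(c), there is a set $Z$ of words of duration $1$, with a computable bound on its cardinality, such
that every word of duration $1$ is at $d^*$-distance at most $\alpha/(2\Lambda)$ from a word of $Z$ of the same type. We
will not need to compute $Z$. Replace each unfinished factor by the multiple, of the same duration, of such a word. On
every concatenation $u$ of final factors, this changes each feature by at most $\alpha\abs u/2$. By (b), every initial or
final stretch $u$ of a group $G$ is now $(\alpha\abs u+\mu(G))$-flat. The letters and the words of $Z$ are the rigid leaves
of our scheme, and we keep these two kinds distinct.

\medskip\noindent\emph{The proportions.}
We build the scheme from the leaves upwards. Pieces, groups, streams and the factors $I$ become products. A portion becomes
a mixture, with one constituent for each distinct template among its groups. There are at most $5H$ levels. Suppose that the
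constituents of a node have current total durations $m_1,\dots,m_r$, with sum $m$. Put $M=5HNr$, and scale down the factors
of the $i$-th constituent so that their total duration becomes $\lfloor Mm_i/m\rfloor\,m/M$. The proportions then have
denominator at most $M$, and the node loses at most a fraction $1/(5HN)$ of its duration. So, just after it is processed,
every node has lost at most a fraction $1/N$ of its original duration.

By (d), the products have bounded arity. By induction on the level, the number of possible templates has a computable
bound, and hence so do the arity of the mixtures and the numbers $M$ at the next level.

As the witness of a group $G$ we take $G$ itself just after it is processed, normalized. Its durations have decreased by at
most $\abs G/N$ in total, where $\abs G$ is the original duration. By Lemma~\ref{lem:lip}, it satisfies the flatness
requirement with margin $\mu(G)+(\Lambda+2)\abs G/N$. If several groups of a portion have the same template, we use for all
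of them the profiles, witnesses and relative margins of one that minimizes the sum of margin and slack per unit of duration.
Neither this choice nor the later scalings increase the slack. By (c), each round thus adds to the slack of a piece, or of
$w$, at most $(\Lambda+17)/N$ times its original duration. The total over all rounds is at most $\alpha/2$ times the original
duration, and hence at most $\alpha$ times the duration after processing. So all cells are tight, and we obtain a tight scheme
$\sigma$.

\medskip\noindent\emph{The template.}
Let $\mathcal S$ be the set of words of $\sigma$ of duration $1$. Obtain $t^*$ from $\sigma$ by replacing each letter $a$ by the
leaf $[\{a\}]$, and each $z\in Z$ by the leaf of all words with the type of $z$. The size of $t^*$ has a computable bound.
Applying the scalings above to the original word $w$ shows that $f_{t^*}(w)\ge1-1/N\ge1-\alpha$.

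In a word of $L(t^*)$ of duration $1$, the total duration of the leaves that come from $Z$ is determined by the proportions, and
it is at most $2\alpha$. Replacing these factors by multiples of the corresponding words of $Z$ gives a word of $\mathcal S$ at
$d$-distance at most $4\alpha$. By Lemma~\ref{lem:transfer}, each fit $f_t$ with $t\in\T$ varies by $O(\alpha)$ on $\mathcal S$.
The constant is computable and independent of $\alpha$, so it suffices to choose $\alpha$ small enough.
\end{proof}

\section{Approximation Results}

\subsection{Approximation for finite words}

We apply Theorem~\ref{thm:decomp} once for each round of a distance. The \emph{diameter} of a template $t$ is the supremum of
$d(u,v)$ over the words $u,v\in L(t)$ of duration $1$. Suppose that $t$ has diameter at most $\eps$, and that two words $u,v$ of
duration $1$ have fit at least $1-\eps'>0$ to $t$. Decreasing both to words of $L(t)$ of duration $1-\eps'$ shows that
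\begin{equation}\label{eq:close}
d(u,v)\le\eps+2\eps'.
\end{equation}

\begin{thm}\label{thm:cover}
Given a distance $d$ and a rational $\eps\in(0,1)$, one can compute $B$ such that every timed word of duration $1$ has fit at least
$1-\eps$ to some template of size at most $B$ and diameter at most $\eps$.
\end{thm}

\begin{proof}
We use induction on the number of rounds. For $0$ rounds, let $M\ge\abs\Sigma/\eps$ be an integer. Given $w$, take the node whose
constituents are the single letters, whose regular set consists of the nonempty words with image $\chi(w)$, and whose proportions are
proportional to the integers $\lfloor M\abs w_a\rfloor$. It has diameter $0$, and the fit of $w$ is at least $1-\eps$.

If $d$ has $k+1$ rounds over $\Sigma$, then it has $k$ rounds over $\Sigma_1$. Let $\eps'=\eps/7$, and let $B'$ be the bound for
$\Sigma_1$ and $\eps'$. For a template $t$ over $\Sigma_1$, let $t^\downarrow$ be obtained by erasing the extra bit in all leaves. Then
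$f_{t^\downarrow}(u)$ is the maximum of $f_t$ over the expansions of $u$. Apply Theorem~\ref{thm:decomp} with precision $\eps'$ to the
set of all $t^\downarrow$ such that $t$ has size at most $B'$. We do not need to know which of these $t$ have small diameter.

Let $t^*$ and $\mathcal S$ be given by that theorem. Let $u,v\in\mathcal S$, and let $U$ be an expansion of $u$. By induction,
$f_t(U)\ge1-\eps'$ for some $t$ of size at most $B'$ and diameter at most $\eps'$. Then $f_{t^\downarrow}(v)\ge1-2\eps'$ by (i), so $v$
has an expansion $V$ with $f_t(V)\ge1-2\eps'$. By~\eqref{eq:close}, $d(U,V)\le5\eps'$. By symmetry $d(u,v)\le5\eps'$, and by (ii) the
diameter of $t^*$ is at most $7\eps'$.
\end{proof}

This yields the approximate pumping theorem. It applies both to shortening and to lengthening a word.

\begin{thm}\label{thm:pump}
Given a distance $d$ and a rational $\eps\in(0,1)$, one can compute $n_0\ge1$ with the following property. If $n,n'\ge n_0$ are congruent
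modulo $n_0$, then for every $w\in\Sigma^n$ there is $w'\in\Sigma^{n'}$ with $d(\bar w,\bar w')\le\eps$.
\end{thm}

\begin{proof}
Let $B$ be given by Theorem~\ref{thm:cover} for $\eps/3$. For each template $t$ of size at most $B$, compute by Lemma~\ref{lem:lengths} the
set of lengths of the words $u$ with $f_t(u)\ge(1-\eps/3)\abs u$. Let $n_0$ be a common period of these sets that exceeds all their
thresholds. The word $\bar w$ has fit at least $1-\eps/3$ to one such $t$ of diameter at most $\eps/3$. Then so does $\bar w'$ for some $w'$
of length $n'$, and~\eqref{eq:close} applies.
\end{proof}

\subsection{Approximation for infinite words}

We first separate the quantifiers from the averages. A \emph{prenex expression} has the form
\[
\mathsf Q_1X_1\cdots\mathsf Q_kX_k\ \Theta\big(b_1(W),\dots,b_r(W),\LimAvg(\gamma_1(W)),\dots,\LimAvg(\gamma_s(W))\big),
\]
where $W=w\otimes X_1\otimes\dots\otimes X_k$ and each $\mathsf Q_i$ is $\sup$ or $\inf$. The $b_i$ are indicator functions of
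$\omega$-regular languages, the maps $\gamma_i:\Sigma_k\to\rat$ are applied letter by letter, and $\Theta$ is built from rational affine
functions, $\max$ and $\min$.

\begin{lem}\label{lem:prenex}
Given an expression and a rational $\eps>0$, one can compute a prenex expression whose value differs from it by at most $\eps$ on every word.
\end{lem}

\begin{proof}
A $\Sup$-, $\LimSup$- or $\LimInf$-automaton takes finitely many rational values, with effectively $\omega$-regular level sets. It is
therefore a linear combination of indicators. The same holds for a $\Disc$-automaton truncated after $n$ steps, and the truncation error tends
to $0$ at a known geometric rate. All operations are Lipschitz for the supremum norm, so a suitable $n$ is computable.

A $\LimAvg$-automaton with weights in $[-\Gamma,\Gamma]$ is equivalent to
\[
\sup_X\big(\LimAvg(\gamma(X))-2\Gamma(1-b(w\otimes X))\big).
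\]
Here the tuple of tracks $X$ encodes a sequence of transitions, $\gamma$ gives their weights, and $b$ tests that they form a run over $w$.
Finally, after renaming tracks, the quantifiers commute with $\max$, $\min$, sum and nonnegative scaling, and they are exchanged by a change of
sign.
\end{proof}

We can now prove the main result. We cut an infinite word into factors of geometrically growing length, so that the running average depends
almost entirely on the last few factors. We then pump all factors to a common length.

\begin{thm}\label{thm:main}
There is an algorithm that, given an expression $E$ over $\Sigma$ and a rational $\eps>0$, computes a rational number within $\eps$ of
$\sup_{w\in\Sigma^\omega}L_E(w)$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:prenex}, we may assume that $E$ is prenex. Let $\Gamma$ bound the absolute values of the weights $\gamma_i(a)$, and let $C$ be
a Lipschitz constant of $\Theta$ for the maximum norm. Choose a rational $\beta\in(0,1)$ with $4C\Gamma\beta\le\eps$. Put $\lambda=1-\beta$, and
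choose $R$ with $\lambda^R\le\beta$.

Take B\"uchi automata for the $b_i$. Let the morphism $\chi$ record, for each pair of states, whether a word connects them, and whether it does so
through an accepting state. For nonempty finite words $W_1,W_2,\dots$, the values $b_i(W_1W_2\cdots)$ then depend only on the sequence
$\chi(W_1),\chi(W_2),\dots$ Let $d$ be the distance with $k$ rounds defined by $\chi$, and let $n_0$ be given by Theorem~\ref{thm:pump} for $d$
and $\beta$.

We define a value $\Phi(w_1,w_2,\dots)$ for every sequence of nonempty finite words over $\Sigma$. Evaluate $E$ on $w_1w_2\cdots$, but replace
each term $\LimAvg(\gamma(W))$ by
\begin{equation}\label{eq:window}
\liminf_{i\to\infty}\ \beta\sum_{l=0}^{R-1}\lambda^l\,a_{i-l},
\end{equation}
where $a_i$ is the average of $\gamma$ on the factor of $W$ that corresponds to $w_i$. This value has three properties.

First, let $n_i=n_0\lceil\lambda^{-i}\rceil$, and suppose that $\abs{w_i}=n_i$ for all $i\ge1$. For each fixed $l$, the ratio
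$n_{i-l}/(n_1+\dots+n_i)$ tends to $\beta\lambda^l$. So the running average at the end of the $i$-th factor differs from the $i$-th term
of~\eqref{eq:window} by at most $\Gamma\lambda^R+o(1)$. Inside that factor, the running average differs from its value at the end by at most
$2\Gamma\beta+o(1)$. Hence~\eqref{eq:window} is within $3\Gamma\beta$ of $\LimAvg(\gamma(W))$ for all tracks, and
\[
\abs{\Phi(w_1,w_2,\dots)-L_E(w_1w_2\cdots)}\le3C\Gamma\beta .
\]

Second, if $d(\bar w_i,\bar w_i')\le\beta$ for all $i$, then the values of $\Phi$ on the two sequences differ by at most $C\Gamma\beta$. This
follows by induction on the number of quantifiers. Without quantifiers, the $b_i$ agree and the averages $a_i$ differ by at most $\Gamma\beta$. A
track chosen on one sequence can be matched on the other, factor by factor, so that all distances remain at most $\beta$. By
Theorem~\ref{thm:pump}, used in both directions, the supremum of $\Phi$ over the sequences with $\abs{w_i}=n_i$ is therefore within $C\Gamma\beta$
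of its supremum $V$ over the sequences with $\abs{w_i}=n_0$.

Third, $V$ is a rational number that we can compute exactly. When all factors have length $n_0$, the terms of~\eqref{eq:window} take finitely many
rational values and are produced by a finite automaton reading $W$. So the quantifier-free part takes finitely many rational values, with effectively
$\omega$-regular level sets. By B\"uchi's theorem~\cite{Buc62}, this property is preserved by $\sup_X$ and $\inf_X$, and we can find the largest value
whose level set is nonempty.

The first two properties give $\abs{V-\sup_wL_E(w)}\le4C\Gamma\beta\le\eps$.
\end{proof}

Since expressions are closed under all the operations, the usual questions about quantitative languages reduce to this one. As in~\cite{CDH10b}, we
write $L^{\ge\eta}$ for the set of words with value at least $\eta$, and we call $\eta$ \emph{isolated} if $\inf_w\abs{L(w)-\eta}>0$.

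\begin{cor}
Let $L_1,L_2$ be given by expressions, and let $\eta_1,\eta_2$ be rational.
\begin{enumerate}[\rm(1)]
\item The distance $\sup_w\abs{L_1(w)-L_2(w)}$ and the isolation radius $\inf_w\abs{L_1(w)-\eta_1}$ can be computed to any given precision.
\item Given a rational $\eps>0$, an algorithm always halts with a correct assertion that is either ``$L_1(w)\le L_2(w)+\eps$ for all $w$'' or
``$L_1(w)>L_2(w)$ for some $w$''.
\item Under the promise that $\eta_1$ is isolated for $L_1$ and $\eta_2$ for $L_2$, it is decidable whether
$L_1^{\ge\eta_1}\subseteq L_2^{\ge\eta_2}$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), use $\abs x=\max(x,-x)$. For (2), approximate $\sup_w(L_1(w)-L_2(w))$ within $\eps/3$ and compare the result with $\eps/2$. For (3), the number
$\sup_w\min(L_1(w)-\eta_1,\eta_2-L_2(w))$ is nonzero by isolation, and it is negative exactly when the inclusion holds. We approximate it until its sign
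is known.
\end{proof}

The tolerance in (2) cannot be removed, even when $L_1$ is constant and $L_2$ is given by one nondeterministic limit-average automaton~\cite{DDG10}. We have
not tried to optimize the running time in Theorem~\ref{thm:main}. It cannot be elementary, even for $\eps=\frac13$, because the expressions with values in
$\{0,1\}$ include monadic second-order logic~\cite{Mey75}.

\end{document}
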